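# Exact Solution of Label-Efficient Siamese Learning in 3D Percolation Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Neural networks trained far from a phase transition are often used to locate it, although nothing in their training guarantees that they find the right point. Wang et al. reported that a Siamese neural network (SNN) with 22 labeled probability points estimates three-dimensional percolation thresholds at the percent level. Here we solve this learning problem in the thermodynamic limit, for every dimension $d\ge3$ and as few as two labeled probabilities. Given the largest cluster, the loss-minimizing SNN predicts $\max(p_c,p_\times)$, where $p_\times$ is an explicit function of the labels. Given only the mass of that cluster, it switches at $S_{\max}\asymp L^{d^2/(d+1)}$ and predicts exactly $p_c$. Given the maximal cluster extent, it reproduces the spanning criterion, and gradient descent learns this rule from three labeled configurations. Without retraining, the resulting network gives a convergent estimate of $p_c$ for site and bond percolation on every periodic lattice. If the exponent $\nu$ exists, the error is $L^{-1/\nu+o(1)}$ and the estimate of $\nu$ also converges. All results are analytical.

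## 1. Introduction

Machine learning is now a common tool for detecting phase transitions [1]. Percolation is a natural test case because Monte Carlo methods [2] supply very accurate reference values. On the simple cubic (SC) lattice these are $p_c\approx0.3116077$ for sites, $p_c\approx0.2488118$ for bonds, and $\nu\approx0.876$ [3].

Earlier work on learning this transition falls into three groups.

1) Supervised learning. Networks have been trained to classify percolation configurations [4], but image classifiers tend to respond to density and miss the spanning cluster [5]. A recent renormalization-group architecture recovers finite-size scaling in two dimensions [6].

2) Unsupervised and semi-supervised learning. Siamese networks [7], largest-cluster preprocessing [8] and domain adaptation [9] reduce the need for labels. Wang et al. [10] trained an SNN on largest clusters at 22 probabilities in $[0,0.1]\cup[0.9,1]$, with 1000 configurations each. They obtained percent-level thresholds, estimates of $\nu$, and transfer to the face-centered cubic (FCC) lattice. Each system size required a new network. The evidence in these studies is numerical and leaves open whether the error vanishes as $L\to\infty$.

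3) Optimal predictors. Arnold and Schäfer [11] proposed replacing a trained network by the exact minimizer of its loss, which can be written in terms of the input distributions. We adopt this idea. For cluster inputs, the minimizer depends on a ratio of two large-deviation probabilities, and our main task is to estimate that ratio.

The closest probabilistic work is that of Cerf and Forien [12] on self-organized criticality. For a largest cluster of size $L^\gamma$ they obtain the tail speeds $L^\gamma$ below threshold and $L^{d-\gamma/d}$ above it. They also use surgery to cut a cluster to a prescribed size. Lemmas 2 and 4 below are versions of these ideas.

This work makes three contributions.

(1) **Exact prediction of the optimal SNN.** Theorem 1 gives the limiting threshold for four input representations. Two labeled probabilities suffice for zero asymptotic error. For the input used in [10], the theorem determines exactly which labels work.

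(2) **Learning from three configurations.** Theorem 2 shows that, for the extent input, gradient descent reaches the asymptotically optimal rule, including on inputs absent from training.

(3) **Transfer across sizes and geometries.** Theorem 3 shows that this one network estimates $p_c$ on every periodic lattice, with a two-sided error bound. Its estimate of $\nu$ has a finite positive limit if and only if $\nu$ exists. No hyperscaling assumption is needed.

These are convergence guarantees. We report no simulations and add no digits to the Monte Carlo values.

Section 2 defines the models, and Section 3 describes the learning problem. Section 4 contains the results and proofs. Section 5 concludes.

## 2. Percolation Models

Training uses site percolation on $\Lambda=\{0,\dots,L-1\}^d\subset\mathbb Z^d$, with $d\ge3$, open boundaries and $N=L^d$ sites. Under $P_p$, each site is occupied independently with probability $p$. For $A\subset\Lambda$, let $\partial A$ be the set of sites of $\Lambda\setminus A$ adjacent to $A$.

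The size of the largest cluster is $S=S_{\max}$. The *extent* of a cluster is the number of layers perpendicular to the first axis that it meets, and $E$ is the maximal extent over all clusters. A configuration *spans* if $E=L$. Both $S$ and $E$ are increasing functions of the configuration, and both vanish on the empty one.

For testing we allow any *periodic lattice*. This is a connected graph in $\mathbb R^d$, $d\ge2$, that is invariant under $\mathbb Z^d$ and has finitely many sites and bonds per unit cell. Distances $|\cdot|$ are in the maximum norm, and we rescale so that bonds have length at most 1. The layer of a site $x$ along axis $i$ is $\lfloor x_i\rfloor$. Bond percolation is included, since it is site percolation on the bond midpoints.

Besides the Harris and BK inequalities [13], we use three published facts.

**(F1)** On a periodic lattice with $p<p_c$, there is $c>0$ such that the cluster of any given site has at least $m$ sites with probability at most $e^{-cm}$ [14].

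**(F2)** For site percolation on $\mathbb Z^d$ with $p>p_c$, there is $\kappa=\kappa(p)\in(0,1)$ with the following property. For all large $k$, a cube of side $k$ contains a spanning cluster of more than $\kappa k^d$ sites with probability at least $1-e^{-\kappa k^{d-1}}$ [15–17].

**(F3)** If $U$ is an increasing event depending on finitely many sites and $\gamma\ge1$, then $P_{p^\gamma}(U)\le P_p(U)^\gamma$ [13, Theorem 2.38].

Positive constants $c,C$ may change from line to line. They may depend on the lattice and on fixed probabilities, but never on $L$, which is taken sufficiently large.

## 3. Siamese Neural Network

**1) Input representation**

A configuration is first mapped to an input $X$. We consider the raw configuration, the largest cluster as a set of sites, its mass $S$, and the extent $E$. Ties between largest clusters are resolved in favor of the one containing the lexicographically first site. One depth-first search computes any of the last three inputs.

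**2) Labeling strategy**

Fix finite sets of labeled probabilities $\mathcal P_0\subset[0,p_c)$ and $\mathcal P_1\subset(p_c,1]$ with

$$a=\max\mathcal P_0>0,\qquad b=\min\mathcal P_1<1 .$$

Each set may be a single point. In [10], $a=0.1$ and $b=0.9$. The input distribution of class $i$ is

$$f_i(x)=\frac1{|\mathcal P_i|}\sum_{q\in\mathcal P_i}P_q(X=x).$$

The two members of a training pair are independent, and each comes from either class with probability $1/2$. The label is $y=1$ if their classes agree and $y=0$ otherwise.

**3) Loss function and optimal similarity**

The similarity $s(x,x')$ is trained with the binary cross-entropy

$$-\mathbb E\,[\,y\log s+(1-y)\log(1-s)\,].$$

For each pair of inputs, this is minimized by the conditional probability that $y=1$. With $\sigma(z)=1/(1+e^{-z})$, Bayes' rule gives

$$s^*(x,x')=g(x)g(x')+[1-g(x)][1-g(x')],\qquad g=\sigma(\ell),\quad \ell=\log\frac{f_1}{f_0}. \tag{1}$$

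We call $s^*$ the *optimal SNN*. It corresponds to unlimited capacity and unlimited data at the labeled probabilities. It is unique, because every possible input has positive probability under $P_a$ and $P_b$.

**4) Testing phase**

The *response* at $p$ is the mean similarity between a configuration drawn at $p$ and an independent anchor drawn at a probability in $\mathcal P_1$. The network *predicts* $p^*$ if, for each fixed $p\in(a,b)$, the response tends to 0 for $p<p^*$ and to 1 for $p>p^*$ as $L\to\infty$.

For every input considered here, the overlap $\sum_x\min(f_0,f_1)$ tends to 0. This follows from (F1) and (F2), or from the law of large numbers if the input determines the occupation density. The mean of $1-g$ at the anchor is at most

$$|\mathcal P_1|\sum_x\frac{f_0f_1}{f_0+f_1}\le|\mathcal P_1|\sum_x\min(f_0,f_1)\to0 .$$

Hence the response is $\mathbb E_p\,g(X)+o(1)$. It therefore suffices to decide whether $\ell(X)$ tends to $-\infty$ or $+\infty$ in $P_p$-probability.

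## 4. Results

### 4.1 Percolation Estimates

The first lemma compares the probabilities of one rare event at the two labels.

**Lemma 1.** *There is $\eta>0$ such that, for every increasing event $U$ and decreasing event $V$ depending on finitely many sites,*

$$P_a(U)\le P_b(U)\,P_a(U)^\eta,\qquad P_b(V)\le P_a(V)\,P_b(V)^\eta .$$

*Proof.* Write $a=b^\gamma$ with $\gamma>1$. By (F3), $P_a(U)^{1/\gamma}\le P_b(U)$. This gives the first inequality with exponent $1-1/\gamma$. For the second, exchange occupied and vacant sites and write $1-b=(1-a)^{\gamma'}$. Take $\eta$ to be the smaller of the two exponents. ∎

**Lemma 2.** *For $1\le m\le\kappa(b)N$, we have $P_b(S\le m)\le\exp(-cNm^{-1/d})$.*

*Proof.* Let $k=\max\{k_0,\lceil(m/\kappa)^{1/d}\rceil\}$, where (F2) holds for all sides at least $k_0$. Then $k\le L$ and $k\le Cm^{1/d}$. The box $\Lambda$ contains at least $(L/2k)^d$ disjoint cubes of side $k$. If $S\le m$, the event in (F2) fails in all of them. By independence, this has probability at most $\exp(-\kappa2^{-d}N/k)$. ∎

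Equation (1) requires probabilities of exact values. The next two lemmas obtain them from tail probabilities.

**Lemma 3.** *For $0\le m\le N$ and $0\le r\le L$,*

$$P_a(S=m)\ge e^{-Cm}P_a(S\le m),\qquad P_a(E=r)\ge e^{-Cr}P_a(E\le r).$$

*Proof.* The cases $m=0$ and $r=0$ are trivial. Fix a connected set $A$ of $m$ sites. With probability at least $[a(1-a)^{2d}]^m$, the set $A$ is occupied and $\partial A$ is vacant. Independently, the remaining sites contain no cluster larger than $m$ with probability at least $P_a(S\le m)$, since deleting sites can only shrink clusters. Together these events imply $S=m$. For the extent, let $A$ be a segment of $r$ sites along the first axis and argue in the same way. ∎

For an integer $1\le k\le L$, partition $\Lambda$ into *cells* according to the values $\lfloor x_i/k\rfloor$. Let $H_k$ be the set of sites with a neighbor in another cell. Each cell has at most $k^d$ sites, and $|H_k|\le2dN/k$.

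**Lemma 4.** *If $k^d\le m\le N$, then*

$$P_b(S=m)\ge N^{-1}e^{-C(N/k+k^d)}\,P_b(S\ge m).$$

*Proof.* Take a configuration with $S\ge m$, and let $K$ be its largest cluster. Call a connected component of the occupied sites within one cell a *piece*. Order the pieces of $K$ as $K_1,K_2,\dots$ so that every initial union is connected. Let $j$ be the first index with $|K_1\cup\dots\cup K_j|\ge m$. Starting from $K_1\cup\dots\cup K_{j-1}$, add sites of $K_j$ one at a time, keeping the set connected, until it has exactly $m$ sites. Call this set $A$.

Now vacate $(H_k\cup K_j)\setminus A$. Consider an originally occupied site $y\notin A$ adjacent to some $x\in A$. If $x$ and $y$ share a cell, they share a piece, which must be $K_j$. Otherwise $y\in H_k$. In both cases $y$ has been vacated, so $A$ is now a cluster. Every other cluster avoids $H_k$, so it lies in one cell and has at most $k^d\le m$ sites. The new configuration therefore has $S=m$.

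The modification is confined to $H_k$ and one cell. Put $n=|H_k|+k^d$. Each resulting configuration has at most $N2^n$ preimages, and each preimage is at most $(1-b)^{-n}$ times as probable as its image. Summing over configurations proves the claim. ∎

### 4.2 SNN Results

Define

$$\lambda(p)=p\log\frac ba-(1-p)\log\frac{1-a}{1-b}.$$

This function is increasing, with $\lambda(a)<0<\lambda(b)$. Its zero is

$$p_\times=\frac{\log\frac{1-a}{1-b}}{\log\frac{b(1-a)}{a(1-b)}}. \tag{2}$$

**Theorem 1.** *Let $d\ge3$, with any label sets as in Section 3.*

*(a) For the raw input, or any input that determines the number of occupied sites, the optimal SNN predicts $p_\times$.*

*(b) For the largest-cluster input, it predicts $\max(p_c,p_\times)$.*

*(c) For the mass input, it predicts $p_c$. More precisely, put $M=L^{d^2/(d+1)}$. There are constants $c_1,C_1>0$ such that*

$$\ell(m)\le-M\quad(0\le m\le c_1M),\qquad \ell(m)\ge M\quad(C_1M\le m\le N).$$

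*(d) For the extent input, it predicts $p_c$. More precisely, $|g(r)-\mathbf 1\{r=L\}|\le e^{-cL}$ for all $0\le r\le L$.*

We prove the four parts in turn.

**1) Raw input**

If the input $x$ determines the number $n$ of occupied sites, then $P_q(X=x)$ is $q^n(1-q)^{N-n}$ times a factor independent of $q$. This expression increases for $q\le n/N$ and decreases afterwards. When $n/N\in(a,b)$, the largest terms in $f_0$ and $f_1$ are therefore those at $a$ and $b$. Hence

$$\ell(x)=N\lambda(n/N)+O(1).$$

Under $P_p$ we have $n/N\to p$, which proves (a).

**2) Largest cluster input**

For a nonempty connected set $A$, write $v=|A|$ and $t=|\partial A|$. Then

$$P_q(X=A)=q^v(1-q)^t\,Z_q(A), \tag{3}$$

where $Z_q(A)$ is the probability that no cluster in $\Lambda\setminus(A\cup\partial A)$ is larger than $A$ or wins a tie against it. This event is decreasing.

*Suppose $a<p<p_c$.* By (F1), with probability tending to one the test cluster has $1\le v\le C\log L$. Then $A\cup\partial A$ misses one of two opposite corner cubes of side $\lfloor L/3\rfloor$. Applying (F2) in that cube gives $Z_b(A)\le e^{-cL^{d-1}}$. By (3), monotonicity and Lemma 1,

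$$f_1(A)\le Z_b(A)\le Z_a(A)\,Z_b(A)^\eta,\qquad f_0(A)\ge e^{-Cv}Z_a(A).$$

Thus $\ell(A)\le C\log L-cL^{d-1}\to-\infty$.

*Suppose $p_c<p<b$.* By (F2), with probability tending to one $v\ge\kappa N$, where $\kappa=\kappa(p)$. We first show that $u=v/(v+t)$ tends to $p$, using the standard lattice-animal argument [18].

Fix a site and a pair $(v,t)$. The probabilities under $P_u$ of the possible clusters of that site sum to at most one. So at most $u^{-v}(1-u)^{-t}$ of them have parameters $(v,t)$, and their total probability under $P_p$ is at most

$$\Big(\frac pu\Big)^v\Big(\frac{1-p}{1-u}\Big)^t\le e^{-2(v+t)(u-p)^2}.$$

The last step is Pinsker's inequality. Summing over sites and pairs gives, for each $\rho>0$,

$$P_p\big(v\ge\kappa N,\ |u-p|>\rho\big)\le(N+1)^3e^{-2\kappa\rho^2N}\to0 .$$

Next take $k=\lfloor(\kappa/2)^{1/d}L\rfloor$. If all sites of $H_k$ outside $A\cup\partial A$ are vacant, every other cluster has at most $k^d<v$ sites. Therefore

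$$e^{-CL^{d-1}}\le(1-b)^{|H_k|}\le Z_b(A)\le Z_a(A).$$

Also $Z_q\le1$ for every $q$, and $q^v(1-q)^t$ is unimodal with its maximum at $u\in(a,b)$. It follows that $f_0(A)$ and $f_1(A)$ equal $a^v(1-a)^t$ and $b^v(1-b)^t$, respectively, up to factors $e^{O(L^{d-1})}$. Consequently

$$\ell(A)=(v+t)\lambda(u)+O(L^{d-1}). \tag{4}$$

Since $v\ge\kappa L^d$, this tends to $+\infty$ for $p>p_\times$ and to $-\infty$ for $p<p_\times$. Together with the subcritical case, this proves (b).

**3) Cluster mass input**

Let $1\le m\le\kappa(b)N$. Monotonicity and Lemmas 1–3 give

$$f_1(m)\le P_b(S\le m)\le P_a(S\le m)\,e^{-cNm^{-1/d}},\qquad f_0(m)\ge e^{-Cm}P_a(S\le m).$$

Dividing, we obtain

$$\ell(m)\le Cm-cNm^{-1/d}. \tag{5}$$

Note that $NM^{-1/d}=M$. For $m\le c_1M$, the right side of (5) is at most $(Cc_1-c\,c_1^{-1/d})M$, which is below $-M$ for small $c_1$. For $m=0$ we have directly $\ell(0)\le N\log\frac{1-b}{1-a}\le-M$.

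Now let $m\ge M$, and apply Lemma 4 with $k=\lfloor M^{1/d}\rfloor$. Since $N/k+k^d\le3M$,

$$f_1(m)\ge e^{-CM}P_b(S\ge m).$$

Monotonicity, Lemma 1 and (F1) give

$$f_0(m)\le P_a(S\ge m)\le P_b(S\ge m)\,(Ne^{-cm})^\eta .$$

Hence

$$\ell(m)\ge cm-CM, \tag{6}$$

which is at least $M$ when $m\ge C_1M$ and $C_1$ is large.

Finally, with probability tending to one, a test configuration has $S\le C\log L\ll M$ if $p<p_c$, and $S\ge\kappa N\gg M$ if $p>p_c$. This proves (c).

**4) Cluster extent input**

For $r<L$, Lemma 1, (F2) and Lemma 3 give

$$f_1(r)\le P_b(E\le r)\le P_a(E\le r)\,e^{-cL^{d-1}},\qquad f_0(r)\ge e^{-CL}P_a(E\le r).$$

Since $d\ge3$, we get $\ell(r)\le CL-cL^{d-1}\le-L$. For $r=L$, (F2) gives $f_1(L)\ge1/2$ and (F1) gives $f_0(L)\le Ne^{-cL}$. So $\ell(L)\ge cL$, and the bound on $g$ follows. By (F1) and (F2), the spanning probability tends to 0 below $p_c$ and to 1 above it. This proves (d) and completes the proof of Theorem 1. ∎

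### 4.3 Choice of the Labeling Range

Only the innermost labels $a$ and $b$ enter the predictions of Theorem 1. For the mass and extent inputs, any two probabilities in $(0,1)$ on opposite sides of $p_c$ give the exact threshold.

For the largest-cluster input, the prediction is exact **if and only if $p_\times\le p_c$**. The labels of [10] give $p_\times=\log9/\log81=1/2$, while $p_c<1/2$ for SC site percolation [19]. The minimizer of that loss therefore predicts $1/2$. This does not contradict the values near $0.31$ reported in [10], which come from finite networks, samples and lattices. It shows that the loss itself does not select $p_c$ at large $L$.

The labels can be repaired without an estimate of $p_c$. Path counting gives $p_c\ge1/(2d-1)$, and (2) tends to 0 as $a\to0$ with $b$ fixed. On the SC lattice, the two labels $a=10^{-5}$ and $b=0.9$ give $p_\times\approx0.168<1/5$. With these two points, the input and loss of [10] yield the exact threshold at the optimum.

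### 4.4 Training with Three Configurations

Theorem 1 assumes unlimited data at the labeled probabilities. For the extent input, a very small training set is enough.

Each branch maps a configuration to the unit vector $e_D$, where $D=L-E\in\{0,1,2,\dots\}$ is the extent deficit. This encoding is the same for all system sizes. As in [10], the evaluator receives the element-wise absolute difference of the two embeddings. We take it to be one logistic unit:

$$s(D,D')=\sigma\Big(h-\sum_{j\ge0}w_j\,\big|(e_D-e_{D'})_j\big|\Big). \tag{7}$$

All parameters start at zero, so no value of $D$ is singled out in advance. The loss is the cross-entropy over all pairs of training configurations, including each configuration paired with itself.

Call a finite training set *admissible* if class 1 is nonempty and all its members span, no member of class 0 spans, and class 0 contains two different deficits. Three configurations drawn at $p=0$, $a$ and $b$ are admissible with probability at least $1-e^{-cL}$. This follows from (F1), (F2) and $P_a(E=0)=(1-a)^N$.

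**Theorem 2.** *Train (7) on an admissible set by gradient descent with a sufficiently small constant step. After $T$ steps,*

$$\sup_{D,D'\ge0}\Big|s_T(D,D')-\mathbf 1\{D=D'=0\ \text{ or }\ D,D'>0\}\Big|\le T^{-1+o(1)}.$$

*For three training configurations, the step size and this bound do not depend on the training size $L$.*

*Proof.* The problem is logistic regression in $(h,w)$. Weights of unseen deficits have zero gradient and remain zero. Soudry et al. [20, Theorem 3] proved that on linearly separable data the iterates equal $\hat\theta\log T+O(\log\log T)$. Here $\hat\theta$ is the vector of least Euclidean norm that gives every example a margin of at least 1.

In our case the margin constraints are

$$h\ge1,\qquad h-w_i-w_j\ge1,\qquad w_0+w_j-h\ge1,$$

where $i\ne j$ range over the deficits seen in class 0. They hold for $h=1$, $w_0=2$ and all other weights zero, so the data are separable.

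Conversely, take any feasible point and two such deficits $i\ne j$. Adding the third constraint for $i$ and for $j$, and then using the second and first, gives

$$2w_0\ge2h+2-(w_i+w_j)\ge h+3\ge4 .$$

Thus every feasible point has $h\ge1$ and $w_0\ge2$, and the point above is $\hat\theta$.

The argument of $\sigma$ in (7) is therefore $-(1+o(1))\log T$ when exactly one deficit is zero, and $(1+o(1))\log T$ otherwise. This is uniform in $D,D'$, since only finitely many weights change. With three configurations, the optimization problem is the same for every $L$ up to renaming two coordinates. ∎

By Theorem 1(d), the limiting rule differs from the optimal SNN by at most $2e^{-cL}$ on every pair of inputs.

### 4.5 Generalization and Scalability Analysis

We now freeze the network of Theorem 2 and apply it to an arbitrary periodic lattice. In this subsection, $d$, $L$ and $p_c$ refer to the test lattice.

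**1) Correlation length and spanning**

Let $\tau_p(x,y)$ be the probability that $x$ and $y$ lie in the same cluster of the infinite lattice. Define

$$\frac1{\xi(p)}=\inf_{x,\ z\in\mathbb Z^d\setminus\{0\}}\frac{-\log\tau_p(x,x+z)}{|z|}.$$

The Harris inequality gives $\tau_p(x,x+nz)\ge\tau_p(x,x+z)^n$, so $\xi$ is the usual exponential correlation length in the slowest direction.

Any site $y$ is within distance 1 of some translate $x+z$. It is joined to that translate by a lattice path of at most $K$ sites, where $K$ depends only on the lattice. Another use of the Harris inequality gives

$$\tau_p(x,y)\le p^{-K}e^{-(|x-y|-1)/\xi(p)}. \tag{8}$$

The function $\xi$ is nondecreasing and, by (F1), finite below $p_c$. It is infinite above $p_c$, since otherwise (8) would make the mean cluster size finite. The width of the subcritical window at scale $r$,

$$\varepsilon(r)=p_c-\sup\{p:\xi(p)\le r\},$$

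therefore decreases to 0. We say that $\nu\in(0,\infty)$ *exists* if $\xi(p)=(p_c-p)^{-\nu+o(1)}$ as $p\uparrow p_c$. Equivalently, $\varepsilon(r)=r^{-1/\nu+o(1)}$.

The test boxes have side $L$ along one axis and $3L$ along the others, and extent is measured along the short axis. Let $R_L(p)$ be the largest spanning probability among the $d$ orientations, and put $\delta=(2d\,5^de)^{-1}$. The next lemma is a form of the classical finite-size criterion [21]. We prove it in the generality needed here.

**Lemma 5.** *(i) If $R_L(p)\le\delta$, then $\xi(p)\le2L$.*

*(ii) Let $L_-=L/((2d+2)\log L)$. For large $L$, if $\xi(p)\le L_-$, then $R_L(p)\le1/L$.*

*Proof.* (i) For $\zeta\in\mathbb Z^d$, define the block $Q_\zeta=L\zeta+[0,L)^d$ and its enlargement $Q_\zeta^+=L\zeta+[-L,2L)^d$. The shell $Q_\zeta^+\setminus Q_\zeta$ is the union of $2d$ translated test boxes. Let $F_\zeta$ be the event that one of them is spanned, so that $P_p(F_\zeta)\le2dR_L(p)$. An occupied path from $Q_\zeta$ that leaves $Q_\zeta^+$ realizes $F_\zeta$ using only sites visited before its exit.

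Follow a self-avoiding occupied path from $x$ to $y$. Cut it when it first leaves the enlargement of its starting block, and repeat from the exit site. Successive starting blocks have indices at distance at most 2. We obtain at least $|x-y|/(2L)-1$ disjoint segments, each realizing the event $F_\zeta$ of its starting block. There are at most $5^d$ choices for each new block. The BK inequality and $5^d\cdot2dR_L(p)\le e^{-1}$ give

$$\tau_p(x,y)\le e^{1-|x-y|/(2L)} .$$

Apply this with $y=x+nz$, take $n$th roots and let $n\to\infty$. This gives $\tau_p(x,x+z)\le e^{-|z|/(2L)}$, as required.

(ii) Fix $p_0\in(0,p_c)$. For $p\le p_0$, the claim follows from (F1) and monotonicity. For $p\ge p_0$, note that spanning connects two sites at distance at least $L-2$. Summing (8) over such pairs gives $R_L(p)\le CL^{2d}e^{-(L-3)/L_-}\le CL^{-2}$. ∎

**2) Threshold and exponent estimates**

Take $T$ large enough that the error in Theorem 2 is at most $\delta/8$, and use a spanning training configuration as the anchor. To measure the response at $p$, average the output over $n_L=\lceil96\,\delta^{-2}\log L\rceil$ fresh unlabeled configurations in each orientation, and take the largest of the $d$ averages.

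Starting from $[0,1]$, perform $J=\lceil(\log_2L)^2\rceil$ bisection steps. The midpoint becomes the upper endpoint if its measured response is at least $\delta/2$, and the lower endpoint otherwise. Let $\hat p_L$ be the final lower endpoint, and set

$$\hat\nu_L=\frac{\log L}{-\log|\hat p_{L^2}-\hat p_L|}.$$

Each estimate uses $O(\log^3L)$ test configurations. The constants have not been optimized.

**Theorem 3.** *For site or bond percolation on any periodic lattice, the following hold almost surely.*

*(a) We have $\hat p_L\to p_c$, and for all large $L$,*

$$\varepsilon(2L)\le p_c-\hat p_L\le\varepsilon(L_-)+L^{-\log_2L}. \tag{9}$$

*(b) If $\nu$ exists, then $p_c-\hat p_L=L^{-1/\nu+o(1)}$ and $\hat\nu_L\to\nu$. Conversely, if $\hat\nu_L$ has a limit in $(0,\infty)$, then $\nu$ exists and equals that limit.*

*Proof.* (a) Condition on the earlier bisection steps. By Hoeffding's inequality, each average differs from its mean by more than $\delta/8$ with probability at most $2e^{-n_L\delta^2/32}\le2L^{-3}$. There are $dJ$ averages. By the Borel–Cantelli lemma and the choice of $T$, for all large $L$ every measured response is within $\delta/4$ of $R_L(p)$.

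The lower endpoint then satisfies $R_L(\hat p_L)\le3\delta/4$. Lemma 5(i) gives $\xi(\hat p_L)\le2L$, which is the left inequality in (9).

The upper endpoint $p'=\hat p_L+2^{-J}$ either equals 1 or satisfies $R_L(p')\ge\delta/4$. In the latter case, Lemma 5(ii) gives $\xi(p')>L_-$. In both cases $p'\ge p_c-\varepsilon(L_-)$, which gives the right inequality. Convergence follows because $\varepsilon(r)\to0$.

(b) If $\nu$ exists, both sides of (9) are $L^{-1/\nu+o(1)}$. Then $p_c-\hat p_{L^2}=L^{-2/\nu+o(1)}$ is negligible beside $p_c-\hat p_L$, so $\hat\nu_L\to\nu$.

Conversely, suppose $\hat\nu_L\to\mu\in(0,\infty)$, so that $|\hat p_{L^2}-\hat p_L|=L^{-1/\mu+o(1)}$. By (a), $p_c-\hat p_L$ is the sum of the successive differences along $L,L^2,L^4,\dots$. All terms after the first contribute at most $L^{-2/\mu+o(1)}$ in absolute value. Hence $p_c-\hat p_L=L^{-1/\mu+o(1)}$. Inserting this in (9) and using the monotonicity of $\varepsilon$ gives $\varepsilon(r)=r^{-1/\mu+o(1)}$. ∎

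In particular, one network trained on three SC site configurations serves for site and bond percolation on the SC, FCC and body-centered cubic lattices at all sizes.

**3) A polynomial rate without assuming that $\nu$ exists**

For bond percolation on $\mathbb Z^d$, $d\ge3$, let $\pi_p(n)$ be the probability that the origin is connected to graph distance $n$. A recent preprint of Feng [22, Theorem 1] proves that $\pi_{p_c}(n)\le Cn^{-\alpha}$ for some $\alpha>0$, which we may take below 1. For $p<p_c$, Menshikov's inequality [13, Section 5.2] then gives

$$\pi_p(n)\le\exp\Big\{-(p_c-p)\Big[\frac{n}{\sum_{i=0}^n\pi_{p_c}(i)}-1\Big]\Big\}\le e^{1-c(p_c-p)n^\alpha}.$$

Since $R_L(p)\le CL^d\pi_p(L-2)$, we have $R_L(p)<\delta/4$ whenever $p\le p_c-CL^{-\alpha}\log L$, for a large enough $C$. The upper bisection endpoint cannot lie in this range. Thus, almost surely for large $L$,

$$0\le p_c-\hat p_L\le CL^{-\alpha}\log L .$$

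This is the only place where [22] is used.

### 4.6 Analysis of Learned Representations

The proofs identify what the optimal network measures.

| Input | Quantity that decides the phase | Predicted threshold |
|---|---|---|
| Raw configuration | Occupation density | $p_\times$ |
| Largest cluster | Size, then perimeter-to-mass ratio | $\max(p_c,p_\times)$ |
| Cluster mass | Comparison with $L^{d^2/(d+1)}$ | $p_c$ |
| Cluster extent | Spanning | $p_c$ |

A richer input can thus give a worse threshold. By (4), the shape of a giant cluster reveals $p$, and the loss then rewards choosing the statistically closer label. The full cluster-size distribution, suggested in [10] as a more generic input, has a similar defect. The counts of clusters of each size determine the number of occupied sites, so Theorem 1(a) applies to them.

Wang et al. found that their embedding closely follows $S_{\max}/L^3$. Theorem 1(c) shows that reducing the cluster to its mass removes the dependence on $p_\times$. In three dimensions, the optimal decision is made at $S_{\max}\asymp L^{9/4}$, that is, at a vanishing order parameter $S_{\max}/L^3\asymp L^{-3/4}$. At this scale, the cost $e^{-cm}$ of building a subcritical cluster of mass $m$ balances the cost $e^{-cL^3/m^{1/3}}$ of fragmenting a supercritical sample.

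A scaling argument, which we neither prove nor use, indicates why extent is the better input for estimating $\nu$. Below the critical window one expects $S_{\max}\sim(p_c-p)^{-\nu d_f}$ up to logarithms, with $d_f\approx2.523$ [3]. The threshold shift of the mass network should then scale as $L^{-9/(4\nu d_f)}\approx L^{-1.02}$, whereas $L^{-1/\nu}\approx L^{-1.14}$.

## 5. Conclusion

We determined the thermodynamic-limit prediction of an optimal Siamese network trained far from the percolation threshold. Two labeled probabilities give exactly $p_c$ with the mass or extent input. With the full largest cluster they do so precisely when $p_\times\le p_c$. For the extent input, gradient descent learns the limiting rule from three configurations. That network transfers to all sizes and periodic lattices, with convergent estimates of $p_c$ and, whenever it exists, of $\nu$.

Three limitations remain. First, the mass and full-cluster results concern the population optimum. By (F1) and Lemma 2, a training sample falls near the mass decision boundary with probability at most $e^{-cM}$, so ordinary finite-sample training need not find that boundary. Our finite-sample guarantee is for the network (7). Second, connectivity is still supplied by preprocessing, as in [10]. Third, we do not prove that $\nu$ exists in three dimensions, although the bound (9) holds in either case.
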